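# The Shi–Ish symmetry: extensions, a sumset explanation, and a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong and Rhoades showed that deleted Shi and Ish arrangements have the same characteristic polynomial and the same distribution of ceilings and degrees of freedom. We show that the two arrangements correspond to the two equality cases of a many-set version of the inequality $|Y+Y'|\ge |Y|+|Y'|-1$. We extend the symmetry to the extended Shi arrangements of types $A$, $B$ and $C$, and prove a conjecture of Tran and Tsujie. We construct a variant of Ish that also matches the degrees of freedom of dominant Shi regions. Finally, for $n\ge5$ we classify all deformations of the braid arrangement that satisfy the Armstrong–Rhoades theorem.

## 1. Introduction

Let $\mathrm{Cox}(n)=\{x_i=x_j\}$ be the braid arrangement in $\mathbb R^n$, and let $K_n=\{ij:1\le i<j\le n\}$. For $G\subseteq K_n$ put
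$$\mathrm{Shi}(G)=\mathrm{Cox}(n)\cup\{x_i-x_j=1:ij\in G\},\qquad \mathrm{Ish}(G)=\mathrm{Cox}(n)\cup\{x_1-x_j=i:ij\in G\}.$$

A *ceiling* of a region is a wall that misses the origin and has the region and the origin on the same side. The number of *degrees of freedom* of a region $R$ is the dimension of its recession cone $\mathrm{Rec}(R)$. We write $r_d(\mathcal A)$ for the number of regions of $\mathcal A$ with $d$ degrees of freedom. A region is *dominant* if $x_1>\dots>x_n$ on it.

### Known results

Armstrong and Rhoades [AR] proved that, for every $G$, the arrangements $\mathrm{Shi}(G)$ and $\mathrm{Ish}(G)$ have the same

1. characteristic polynomial;
2. number of dominant regions with $c$ ceilings;
3. number of regions with $c$ ceilings and $d$ degrees of freedom.

They observed that (2) and (3) cannot be merged, even for $G=K_3$. They asked for a unifying concept, for an extended Ish arrangement, for other root systems, and to what extent the theorem holds for other deformations of $\mathrm{Cox}(n)$.

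The main later results are as follows.

- Leven, Rhoades and Wilson [LRW] gave bijective proofs of the region counts.
- Abe, Suyama and Tsujie [AST] showed that the cone over $\mathrm{Ish}(K_n)$ is supersolvable and that the symmetry preserves freeness.
- Arrangements between Shi and Ish, with the same characteristic polynomial and freeness properties, appear in [DG, ATT].
- Chen, Li and Wang [CLW] computed characteristic polynomials of deleted Catalan arrangements, including $\mathrm{Shi}^m(G)$ below.
- Tran and Tsujie [TT] defined a type $B$ Ish arrangement and proved (1) for the undeleted pair. They showed that (1) fails for arbitrary deletions and conjectured it for a restricted class. They also announce (3) for the undeleted pair in forthcoming work of Numata, Tsujie and Yazawa. I claim no priority for that case.

### New results

Fix $m\ge1$ and put $L=(m-1)n$. For a root system $\Phi$, regarded as a set of linear forms, let $\mathrm{Cat}^m(\Phi)=\{\alpha=s:\alpha\in\Phi,\ s=0,1,\dots,m\}$. Define
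$$\mathrm{Shi}^m(G)=\mathrm{Cat}^{m-1}(A_{n-1})\cup\{x_i-x_j=m:ij\in G\},$$
$$\mathrm{Ish}^m(G)=\mathrm{Cox}(n)\cup\{x_j-x_1=s: j\ge2,\ s=1,\dots,L\}\cup\{x_1-x_j=i:ij\in G\}.$$
Thus $\mathrm{Shi}^m(K_n)$ is the extended Shi arrangement, and $\mathrm{Ish}^m(K_n)$ belongs to the supersolvable "nested" class of [AST].

The hyperplanes indexed by $G$ are called *marked*. For $m=1$ every ceiling is marked. In general, the marked Shi ceilings are the ceilings of height $m$, the statistic used in [AT].

Call $S\subseteq K_n$ a *rook placement* if no two of its elements $ij$ share the row $i$ or the column $j$. Put
$$F(N,k,d)=d\,(k-1)!\binom{N-d-1}{k-d},$$
where $\binom a0=1$ for all $a$ and $\binom ab=0$ for $b<0$.

**Theorem A.** *Let $\mathcal A$ be $\mathrm{Shi}^m(G)$ or $\mathrm{Ish}^m(G)$, and let $S\subseteq G$. The number of regions with $d$ degrees of freedom whose marked ceilings are indexed by $S$ is $F(mn,n-|S|,d)$ if $S$ is a rook placement, and $0$ otherwise. Moreover, summing over rook placements $S\subseteq G$,*
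$$\chi(\mathcal A,t)=t\sum_S(-1)^{|S|}\prod_{s=1}^{n-|S|-1}(t-mn+s).$$

Next let $\Phi$ be $B_n$ or $C_n$. The positive roots with *leading index* $i$ are $x_i\pm x_j$ for $j>i$, together with $x_i$ in type $B$ or $2x_i$ in type $C$. For $G\subseteq\Phi^+$ let
$$\mathrm{Shi}^m_\Phi(G)=\mathrm{Cat}^{m-1}(\Phi)\cup\{\alpha=m:\alpha\in G\},$$
with the last set marked. We form an Ish partner by adding marked hyperplanes to
$$\{x_i=\pm x_j:i<j\}\cup\{x_i=s: i\in[n],\ s\in\mathbb Z,\ |s|\le L\}$$
in either of two situations.

- **(i)** $G$ is an order filter of the root poset, with $g_i$ roots of leading index $i$. For each $i$, add $x_i=v$ for the first $g_i$ terms $v$ of the sequence $L+1,-(L+1),L+2,-(L+2),\dots$.
- **(ii)** $G$ contains no root $x_i+x_j$ with $i<j$. Add $x_i=L+n+2-j$ for each $x_i-x_j\in G$, and $x_i=L+1$ for each $x_i$ or $2x_i$ in $G$.

**Theorem B.** *In both situations, $\mathrm{Shi}^m_\Phi(G)$ and its partner have the same characteristic polynomial and the same number of regions with $c$ marked ceilings and $d$ degrees of freedom.*

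For $m=1$ and $\Phi=B_n$, situation (i) with $G=\Phi^+$ gives the Ish arrangement of [TT], and situation (ii) proves the conjecture in [TT, §1.3].

The obstruction to merging (2) and (3) disappears if Ish is reversed. Let
$$\mathrm{Ish}^*(G)=\mathrm{Cox}(n)\cup\{x_1-x_{n+2-j}=n-i:ij\in G\}.$$

**Theorem C.** *For every $G$, the arrangements $\mathrm{Shi}(G)$ and $\mathrm{Ish}^*(G)$ share (1), (2) and (3). For $G=K_n$ they also have the same number of **dominant** regions with $c$ ceilings and $d$ degrees of freedom. For $c\ge1$ and $1\le d\le n-c$, this number is*
$$\frac d{n-c}\binom{n-1}{c}\binom{n-d-1}{c-1}.$$

A *family* $H=(H_{ij})_{ij\in K_n}$ is any list of hyperplanes, each parallel to a hyperplane of $\mathrm{Cox}(n)$. Put $H(G)=\mathrm{Cox}(n)\cup\{H_e:e\in G\}$. Call $H$ *Shi-like* if, for every $G$, the arrangements $H(G)$ and $\mathrm{Shi}(G)$ have the same characteristic polynomial and the same number of regions with any given set of ceiling labels and any given number of degrees of freedom.

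Two families are *equivalent* if they differ by permuting coordinates, dilating by a nonzero real number, and possibly applying the *flip* $(i,j)\mapsto(n+1-j,n+1-i)$ to the labels.

A *star family* is given by $H_{ij}=\{x_1-x_j=a_i\}$, where $a_1,\dots,a_{n-1}$ are distinct nonzero reals.

Write $a\to b$ for the hyperplane $x_a-x_b=1$, so that the Shi family is $H_{ij}=(i\to j)$. For $n\ge 5$, its *left twist* and *right twist* are the respective modifications
$$H_{12}=(1\to3),\qquad H_{13}=(1\to2),\qquad H_{23}=(2\to1);$$
$$H_{n-1,n}=(n-2\to n),\qquad H_{n-2,n}=(n-1\to n),\qquad H_{n-2,n-1}=(n\to n-1).$$

**Theorem D.** *For $n\ge5$ the following are equivalent.*

- *(a) $H(G)$ and $\mathrm{Shi}(G)$ have equally many regions whenever $|G|\le2$.*
- *(b) $H$ is Shi-like.*
- *(c) $H$ is equivalent to a star family, or to the Shi family with neither, one or both twists.*

*Suppose in addition that, whenever $|G|\le2$, a fixed chamber of $\mathrm{Cox}(n)$ contains as many regions of $H(G)$ as $\mathrm{Shi}(G)$ has dominant regions. Then, after an equivalence, that chamber is dominant and $H$ is one of the following:*

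- *the Shi family;*
- *$x_1-x_j=a_i$ with $0<a_1<\dots<a_{n-1}$;*
- *$x_1-x_{n+2-j}=a_i$ with $a_1>\dots>a_{n-1}>0$.*

*All of these satisfy (1), (2) and (3) for every $G$.*

So, up to equivalence and the spacing of the constants, the Armstrong–Rhoades theorem holds for Shi, Ish and Ish\*, and for nothing else.

The unifying concept is the following inequality. For finite nonempty sets $Y_1,\dots,Y_k\subset\mathbb R$, let $\mathcal I(Y_1,\dots,Y_k)$ be the arrangement in $\mathbb R^k$ of all hyperplanes
$$z_i+u=z_j+v\qquad(i\ne j,\ u\in Y_i,\ v\in Y_j).$$
Its regions are the possible interleavings of disjoint translates $z_i+Y_i$. Call the sets *extremal* if either

- **(S)** they are arithmetic progressions with a common difference (singletons allowed), or
- **(I)** at most one of them has more than one element.

**Theorem E.** *Let $\mathcal I=\mathcal I(Y_1,\dots,Y_k)$ and $N=\sum|Y_i|$. Then $r_d(\mathcal I)\ge F(N,k,d)$ for all $d$, and $\mathcal I$ has at least $\sum_dF(N,k,d)=N!/(N-k+1)!$ regions. Equality holds in the last bound if and only if the sets are extremal. In that case*
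$$\chi(\mathcal I,t)=t\prod_{s=1}^{k-1}(t-N+s).$$

Shi arises from case (S), and Ish from case (I).

**Scope.** Statement (2) is not extended to $m\ge2$ or to types $B$ and $C$. Type $D$ and the exceptional types are not treated.

## 2. Ceilings and flats

We use the finite field method and Whitney's formula
$$\chi(\mathcal A,t)=\sum_{\mathcal T\subseteq\mathcal A,\ \bigcap\mathcal T\neq\emptyset}(-1)^{|\mathcal T|}t^{\dim\bigcap\mathcal T};$$
see [St]. We also use two further results.

**Zhang's theorem** ([Z, Section 1], extending [CFWY]). *Suppose the hyperplane directions of a finite arrangement $\mathcal A$ in $\mathbb R^k$ are exactly those of $\mathrm{Cox}(k)$. Then*
$$\chi(\mathcal A,t)=\sum_d(-1)^{k-d}r_d(\mathcal A)\binom td.$$
*If they are exactly those of the reflection arrangement of type $B_k$, the same holds with $\binom{(t-1)/2}{d}$ in place of $\binom td$.*

In [Z], the number of degrees of freedom is called the level.

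**Athanasiadis's theorem** ([A, Theorem 3.6]; see also [AT, Section 2]). *Let $\Phi$ be irreducible and crystallographic. To a dominant region $R$ of $\mathrm{Cat}^m(\Phi)$ assign the sets $J_i=\{\alpha\in\Phi^+:\alpha>i\text{ on }R\}$. This is a bijection onto the chains of filters $\Phi^+=J_0\supseteq\dots\supseteq J_m$ such that, with $I_i=\Phi^+\setminus J_i$,*
$$(J_i+J_j)\cap\Phi^+\subseteq J_{\min(i+j,m)}\ \text{ for all } i,j,\qquad (I_i+I_j)\cap\Phi^+\subseteq I_{i+j}\ \text{ for } i+j\le m.$$

A *marked arrangement* $\mathcal A$ consists of a finite base $\mathcal B$, containing the reflection arrangement of $\Phi$, and distinct marked hyperplanes $H_e=\{\alpha_e=c_e\}\notin\mathcal B$ for $e\in G$. Here $\alpha_e\in\Phi$ and $c_e>0$.

For $S\subseteq G$ let $X_S=\bigcap_{e\in S}H_e$. Call $S$ *admissible* if $X_S$ is nonempty and lies in no base hyperplane, and then let $\mathcal B^S$ be the restriction of $\mathcal B$ to $X_S$. Grouping the terms of Whitney's formula by their marked hyperplanes gives
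$$\chi(\mathcal A,t)=\sum_{S\text{ admissible}}(-1)^{|S|}\chi(\mathcal B^S,t).\tag{2.1}$$

For a region $R$ of $\mathcal A$ let $U(R)=\{e:\alpha_e>c_e\text{ on }R\}$. Call $\mathcal A$ *distributive* if, for each region $\Omega$ of $\mathcal B$, the family $\{U(R):R\subseteq\Omega\}$ is closed under union and intersection. Deleting marked hyperplanes preserves this property.

The next lemma extends the correspondence of Dorpalen-Barry and Stump [DS] between Shi regions and flats in a Weyl cone.

**Lemma 1.** *Let $\mathcal A$ be distributive and let $\Omega$ be a region of $\mathcal B$. Sending a region $R\subseteq\Omega$ to its set $S$ of marked ceilings is a bijection onto $\{S:X_S\cap\Omega\ne\emptyset\}$, and $\mathrm{Rec}(R)=\mathrm{Rec}(X_S\cap\Omega)$.*

*Hence the number of regions with marked ceiling set $S$ and $d$ degrees of freedom is $r_d(\mathcal B^S)$ if $S$ is admissible, and $0$ otherwise.*

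*Proof.* Discard the marked hyperplanes that miss $\Omega$, since they are not walls of regions in $\Omega$. Let $P$ index the rest. The family $\mathcal U=\{U(R):R\subseteq\Omega\}$ is closed under union and intersection, so it contains $\emptyset$ and $P$.

Put $e\le f$ if every member of $\mathcal U$ containing $f$ contains $e$. Crossing $H_e$ at a generic point of $H_e\cap\Omega$ gives two members that differ only in $e$, so $\le$ is a partial order. Each principal down-set is an intersection of members of $\mathcal U$. Therefore $\mathcal U$ is the family of all down-sets.

The hyperplane $H_e$ is a ceiling of $R$ exactly when $e\notin U(R)$ and $U(R)\cup\{e\}\in\mathcal U$. So $S$ is the set of minimal elements of $P\setminus U(R)$, and $R\mapsto S$ is a bijection onto the antichains.

Let $S$ be an antichain. Every subset of $S$ is the intersection of $S$ with a down-set. So the convex image of $\Omega$ under $x\mapsto(\alpha_e(x)-c_e)_{e\in S}$ meets every open orthant. It therefore lies in no closed linear half-space, and by separation it contains $0$. Thus $X_S$ meets $\Omega$. Conversely, if $X_S$ meets $\Omega$, then any two elements of $S$ realize all four sign patterns in $\Omega$, so they are incomparable.

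Finally, $\Omega$ lies in a Weyl chamber on which every $\alpha_e$ with $e\in P$ is positive. So $\alpha_e\ge0$ on $\mathrm{Rec}(\Omega)$. The region $R$ is cut out of $\Omega$ by its walls, hence by $\alpha_e<c_e$ for $e\in S$ and $\alpha_e>c_e$ for $e\in U(R)$. It follows that
$$\mathrm{Rec}(R)=\{v\in\mathrm{Rec}(\Omega):\alpha_e(v)=0\text{ for all }e\in S\}=\mathrm{Rec}(X_S\cap\Omega).\qquad\square$$

**Lemma 2.** *The following marked arrangements are distributive.*

- *(a) The base is $\mathrm{Cat}^{m-1}(\Phi)$, and each marked hyperplane is $\alpha=m$ for some $\alpha\in\Phi$.*
- *(b) Every hyperplane outside the reflection arrangement has the form $y_j=a$, where $y_j=x_1-x_j$ in type $A$ and $y_j=x_j$ in type $B$.*

*Proof.* (a) We may assume that all roots are marked and, by symmetry, that $\Omega$ is dominant. Fixing $\Omega$ fixes $J_0,\dots,J_{m-1}$, and $U(R)=J_m$. In Athanasiadis's theorem, the conditions with $i=m$ or $j=m$ hold for every filter $J_m$. The remaining conditions on the filter $J_m$ say that it contains one fixed set and avoids another. Unions and intersections preserve these conditions.

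(b) Take generic points $y,y'$ of $\Omega$. For each $j$, the numbers $y_j$ and $y'_j$ have the same sign. Let $y''_j$ be the one of larger absolute value. Then $y''$ lies in the same Weyl chamber. Each of its coordinates comes from $y$ or $y'$, so it lies in $\Omega$ and on no marked hyperplane. Its set $U$ is the union of those of $y$ and $y'$. Taking the smaller absolute values gives the intersection. $\square$

## 3. Proof of Theorem E

Write $b_i=|Y_i|$. Given a region of $\mathcal I$, read the $N$ points of the translates from left to right. Write the letter $i$ for the minimum of $z_i+Y_i$, and a blank for every other point. For progressions, this is essentially the labeling of Athanasiadis and Linusson [AL].

Give the letter $i$ weight $b_i-1$ and a blank weight $-1$. The weight of a prefix is the number of unread points in the sets already begun. So the word is an *excursion*: it has length $N$, uses each of $1,\dots,k$ once, and has nonnegative prefix weights. A *return* is a nonempty prefix of weight $0$. The whole word is a return.

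**Step 1: the number of returns is the number of degrees of freedom.** A vector $v\in\mathbb R^k$ assigns the velocity $v_i$ to each point of the $i$th set. It lies in the recession cone exactly when the velocities weakly increase from left to right. This forces equal velocities across every gap straddled by one of the sets, and these are the gaps at positive prefix weight. The returns cut the points into groups, each a union of whole sets. Any weakly increasing choice of velocities for these groups is allowed.

**Step 2: every excursion occurs.** Suppose the letters are $i_1,\dots,i_k$, in positions $p_1<\dots<p_k$. Then $p_1=1$ and
$$p_s\le p_{s+1}-1\le b_{i_1}+\dots+b_{i_s}.$$
Place the sets in this order. Put the minimum of the $(s+1)$st set generically, just to the right of the $(p_{s+1}-1)$st point already placed. It gets rank $p_{s+1}$, and the earlier minima keep their ranks.

**Step 3: there are $F(N,k,d)$ excursions with $d$ returns.** This is equivalent to a formula of Rhoades [R]; here is a short proof. Call the number $P_d$.

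For an integer $t\ge1$, consider words of length $N+t$ that use each letter once and are otherwise blank. They have total weight $-t$. By the cycle lemma [DM], exactly $t$ of the $N+t$ rotations of each word first reach weight $-t$ at the last step.

In a word with that property, delete the blanks at which the weights $-1,\dots,-t$ are first reached. An excursion remains. An excursion with $d$ returns arises in $\binom{t+d-1}{d}$ ways: one blank goes at the end, and the other $t-1$ go into the $d+1$ places of weight zero. Hence
$$\sum_dP_d\binom{t+d-1}{d}=\frac{t}{N+t}\cdot\frac{(N+t)!}{(N+t-k)!}=t\,(k-1)!\binom{N+t-1}{k-1}.\tag{3.1}$$

The numbers $F(N,k,d)$ satisfy the same identity. To see this, use $d\binom{t+d-1}{d}=t\binom{t+d-1}{d-1}$ and extract the coefficient of $x^{k-1}$ in $(1-x)^{-t-1}(1-x)^{-(N-k)}$. The polynomials $\binom{t+d-1}{d}$ in $t$ are linearly independent, so $P_d=F(N,k,d)$. Setting $t=1$ gives the total $N!/(N-k+1)!$.

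Steps 1–3 prove the inequalities. They also show that equality holds exactly when the word determines the region.

**Step 4: equality.** In case (I), the blanks are the nonminimal points of the one large set, in order. In case (S), each blank is the next point of the begun but unfinished progression whose latest point is furthest left. In both cases the word determines the region.

Conversely, suppose the word determines the region. Then the same holds for any two of the sets, as one sees by placing the others far to the right. Let $Y_1,Y_2$ be any two sets with at least two elements each. They have $|Y_1-Y_2|+1$ interleavings and $b_1+b_2$ excursions, so $|Y_1-Y_2|=b_1+b_2-1$.

Now use the classical sumset argument. List $Y_1$ as $u_1<u_2<\cdots$ and $-Y_2$ as $v_1<v_2<\cdots$. Each monotone lattice path from $(1,1)$ to $(b_1,b_2)$ lists $b_1+b_2-1$ increasing sums $u_i+v_j$. All these lists must coincide, so $u_{i+1}+v_j=u_i+v_{j+1}$ for all $i<b_1$ and $j<b_2$. Thus $Y_1$ and $Y_2$ are progressions with the same difference. Hence (S) or (I) holds.

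In the extremal case, Zhang's theorem identifies the left side of (3.1) with $(-1)^k\chi(\mathcal I,-t)$. This gives the formula for $\chi$. $\square$

Let $X$ be a nonempty intersection of hyperplanes of the form $x_a-x_b=c$ that lies in no hyperplane of $\mathrm{Cox}(n)$. On $X$, the coordinates fall into $\dim X$ rigidly moving blocks. So the restriction of $\mathrm{Cox}(n)$ to $X$ is an arrangement $\mathcal I(Y_1,\dots,Y_k)$ with $N=n$ and $k=\dim X$. Theorem E therefore applies to every such flat of every deformation of $\mathrm{Cox}(n)$.

## 4. Proof of Theorem A

Both arrangements are distributive by Lemma 2. Suppose two elements of $S$ share a row or a column. Then their equations are either inconsistent or force two coordinates to agree, so $S$ is not admissible. Now let $S$ be a rook placement and put $k=n-|S|$.

*Shi side.* The edges of $S$ form $k$ disjoint increasing paths covering $[n]$. A point avoids the base exactly when the $n$ sets $x_i+\{0,\dots,m-1\}$ are disjoint. On $X_S$, the sets along a path with $s$ vertices join into one progression of difference $1$ and size $ms$. So $S$ is admissible, and $\mathcal B^S$ is an interleaving arrangement of type (S), with $k$ sets of total size $mn$.

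*Ish side.* On $X_S$ we have $x_j=x_1-i$ for $ij\in S$. The other $k-1$ coordinates besides $x_1$ must avoid each other and the set
$$x_1+\big(\{0,1,\dots,L\}\cup\{-i:ij\in S\}\big).$$
So $S$ is admissible, and $\mathcal B^S$ is of type (I), with $k$ sets of total size $(L+1+|S|)+(k-1)=mn$.

Theorem E, Lemma 1 and (2.1) finish the proof. $\square$

**Proposition 3.** *Star families and twisted Shi families are Shi-like. Equivalence preserves being Shi-like.*

*Proof.* These families are distributive over $\mathrm{Cox}(n)$ by Lemma 2. For a star family, the Ish argument above applies with $L=0$ and with $a_i$ in place of $i$.

For a twisted family, inspection shows that two arcs have a common tail, have a common head, or are opposite exactly when their labels share a row or a column. Such pairs are not admissible.

All arcs increase except possibly $2\to1$ and $n\to n-1$. The only arc into $2$ comes from $1$, and the only arc out of $n-1$ goes to $n$. So the only directed cycles are pairs of opposite arcs. A rook placement therefore gives disjoint directed paths, and the Shi argument applies.

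The last assertion holds because the flip preserves rook placements, while permutations and dilations preserve all the data concerned. $\square$

## 5. Proof of Theorem B

All the arrangements concerned are distributive by Lemma 2. We first show that on both sides, for every admissible $S$, the flat $X_S$ has dimension $k=n-|S|$ and
$$\chi(\mathcal B^S,2u+1)=2^kk!\binom{u-mn+k}{k}.\tag{5.1}$$
We count points modulo a large prime $q=2u+1$. Let $\|w\|\in\{0,\dots,u\}$ denote the distance from $w\in\mathbb Z/q$ to $0$.

*Ish side.* A set of marked hyperplanes $x_i=v$ is admissible exactly when its indices $i$ are distinct and its values $|v|$ are distinct. The $k$ free coordinates must have distinct norms, chosen from $u-L-|S|=u-mn+k$ nonzero values. Their signs are arbitrary. This gives (5.1).

*Shi side.* Represent the positive roots as edges on the vertex set $\{0,\pm1,\dots,\pm n\}$:
$$x_i+x_j\mapsto\{i,j\},\qquad x_i-x_j\mapsto\{i,-j\},\qquad x_i\text{ or }2x_i\mapsto\{i,0\}.$$
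If two edges share a vertex, the difference of their roots is a nonzero multiple of a root. So every admissible set is a matching.

Conversely, let $S$ be a matching. Join $i$ to $j$ in $[n]$ for each root $x_i\pm x_j\in S$. All degrees are at most two. There is no cycle or double edge, since its least vertex would be the leading index of two roots. So we obtain disjoint paths covering $[n]$.

An interior vertex of a path occurs with opposite signs in its two roots. Hence, in suitable signed coordinates $w_s=\pm x_{i_s}$ along a path, the equations of $X_S$ read $w_{s+1}=w_s+m$. The set $S$ contains at most one root $x_i$ or $2x_i$. Such a root *anchors* an end $w_1=x_i$ of one path, through the equation $w_1=m$ or $2w_1=m$. There are $k=n-|S|$ unanchored paths.

We have $\min(\|w+w'\|,\|w-w'\|)=\big|\|w\|-\|w'\|\big|$. So a point avoids the base exactly when its $n$ norms differ pairwise by at least $m$ and lie in
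$$\Lambda=\mathbb Z\cap[m,u]\ \text{ (type }B),\qquad \Lambda=\mathbb Z\cap[m/2,(q-m)/2]\ \text{ (type }C).$$
In both types $|\Lambda|=u-m+1$, and the norm of an anchor is an endpoint of $\Lambda$. In type $C$ it is the lower endpoint for even $m$ and the upper endpoint for odd $m$.

Along a path, consecutive norms differ by at most $m$, hence by exactly $m$. The norms are distinct, so they form a progression of difference $m$. Each progression of the right size in $\Lambda$ comes from exactly two positions of an unanchored path. In one, $w_s=\|w_s\|$ and the norms increase. In the other, $w_s=-\|w_s\|$ and the norms decrease.

Let the anchored path have $s_0$ vertices, with $s_0=0$ if there is none. Thicken each norm $v$ to $\{v,\dots,v+m-1\}$. We must then place $k$ labeled disjoint intervals, of total size $m(n-s_0)$, in an interval of size $u-ms_0$. There are $u-mn$ empty places, so there are $k!\binom{u-mn+k}{k}$ placements. Thus $S$ is admissible and (5.1) holds.

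*Degrees of freedom.* On both sides, $\mathcal B^S$ has exactly the directions of type $B_k$. Zhang's theorem, (5.1) and Vandermonde's identity give
$$r_d(\mathcal B^S)=2^kk!\binom{mn-d-1}{k-d}.$$
By Lemma 1 and (2.1), it remains to show that both sides have equally many admissible sets of each size.

In situation (ii), the given correspondence of hyperplanes carries matchings exactly to the sets with distinct indices and distinct values.

In situation (i), suppose that $G$ contains the edge $\{i',v\}$ with leading index $i'$, and let $i<i'$. Since $G$ is a filter, it contains $\{i,v\}$ and $\{i,i'\}$. In particular $g_i>g_{i'}$.

Fix indices $i_1>\dots>i_c$ with all $g_{i_s}>0$, and choose one marked hyperplane for each index, in this order.

- On the Shi side, the earlier edges do not use the vertex $i_s$. Each of their $2(s-1)$ endpoints excludes exactly one of the $g_{i_s}$ available edges.
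- On the Ish side, each earlier value $v$ excludes $v$ and $-v$. Both are among the first $g_{i_s}$ terms of the sequence, because $g_{i_s}$ exceeds all the earlier $g$'s.

On both sides, every admissible partial choice therefore has exactly $g_{i_s}-2(s-1)$ extensions at step $s$. The counts agree. $\square$

## 6. Proof of Theorem C

After a permutation of coordinates, Ish\* is a star family. So (1) and (3) follow from Proposition 3.

Call $S$ *nonnesting* if it can be written as $\{i_1j_1,\dots,i_cj_c\}$ with $i_1<\dots<i_c$ and $j_1<\dots<j_c$. These sets are the antichains of the root poset. By Athanasiadis's theorem with $m=1$ and Lemma 1, a Shi flat $X_S$ meets the dominant chamber $\Omega$ exactly when $S$ is nonnesting.

The same holds for the two monotone star families in Theorem D, including Ish\*. Indeed, $\Omega$ is given by $0<x_1-x_2<\dots<x_1-x_n$, and $X_S$ prescribes some of these differences. The prescribed values are in the required order exactly when $S$ is nonnesting. By Lemma 1, dominant regions correspond to nonnesting sets $S\subseteq G$ in every case. This proves (2) for all these families.

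Now let $G=K_n$. For $c=0$ each side has one dominant region, and it has $n$ degrees of freedom. Let $c\ge1$ and $k=n-c$. Only the values $1\le d\le k$ can occur.

*Shi side.* Take a nonnesting $S$ of size $c$, and number its $k$ paths in one of $k!$ ways. The path sizes form a composition of $n$, and $X_S\cap\Omega$ is an interleaving of progressions of difference $1$ with those sizes. Conversely, such an interleaving determines $S$ and the numbering, by naming its points $x_1>\dots>x_n$. By Lemma 1 and Theorem E, the required count is
$$\frac1{k!}\binom{n-1}{k-1}F(n,k,d)=\frac d{n-c}\binom{n-1}c\binom{n-d-1}{c-1}.$$

*Ish\* side.* The recession cone of $X_S\cap\Omega$ is
$$v_1=\dots=v_{n+2-j_1}\ge\dots\ge v_n,$$
so $d=j_1-1$. Put $I=\{i_s\}$ and $J=\{j_s-1\}$. We must count pairs of $c$-subsets of $[n-1]$ with $\min J=d$ and $|I\cap[t]|\ge|J\cap[t]|$ for all $t$.

Apply the reflection principle. If the inequality first fails at $t$, then $t\ge d$. Exchange the parts of $I$ and $J$ above $t$. This is a bijection from the failing pairs to all pairs with $|I|=c-1$, $|J|=c+1$ and $\min J=d$. The count is therefore
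$$\binom{n-1}c\binom{n-d-1}{c-1}-\binom{n-1}{c-1}\binom{n-d-1}{c}=\frac d{n-c}\binom{n-1}c\binom{n-d-1}{c-1}.\qquad\square$$

## 7. Proof of Theorem D

Proposition 3 gives (c)⇒(b), and (b)⇒(a) is immediate. Assume (a).

### Conditions on pairs

A hyperplane $x_a-x_b=c$ with $c\ne0$ meets $n!/2$ chambers. So the case $|G|=1$ shows that no $H_e$ contains the origin. Write $H_e$ as $x_a-x_b=c$ with $c>0$, and regard it as an arc from $a$ to $b$ of *length* $c$.

Adding two distinct such hyperplanes to $\mathrm{Cox}(n)$ gives $2n!+\rho$ regions, where $\rho$ is the number of chambers meeting their intersection. Adding only one gives $3n!/2$ regions. So the case $|G|=2$ shows that the $H_e$ are distinct.

Say that two arcs *conflict* if $\rho=0$. This happens exactly when they join the same two vertices, or when they have equal length and a common tail or a common head.

Otherwise Theorem E, with $N=n$ and $k=n-2$, gives $\rho\ge n!/6$. The inequality is strict exactly when the arcs are vertex-disjoint and have different lengths. Comparing with the Shi family gives two conditions.

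- **(P1)** Two arcs conflict if and only if their labels share a row or a column.
- **(P2)** Vertex-disjoint arcs have equal length.

By (P1), the conflict graph $\Gamma$ is the line graph of the bipartite graph $Q$ with edges $r_ic_j$ for $i<j$. Row $i$ has $n-i$ labels and column $j$ has $j-1$. Since $n\ge5$, we have the following facts.

- **(G1)** Every vertex of $\Gamma$ lies in a triangle.
- **(G2)** The only vertices whose neighbors form a clique are $(1,2)$ and $(n-1,n)$. They are nonadjacent, and each has $n-2\ge3$ neighbors.
- **(G3)** The only edges lying in no triangle are the one given by column $3$ and the one given by row $n-2$.

We use Whitney's line graph theorem [W] in this form: an isomorphism between the line graphs of two connected triangle-free simple graphs is induced by an isomorphism of the graphs.

### Case 1: no two arcs are vertex-disjoint

The $n-1\ge4$ labels $(i,i+1)$ are pairwise nonconflicting, so their arcs use distinct pairs of vertices. A pairwise intersecting collection of at least four pairs has a common vertex. We may therefore assume that every arc contains the vertex $1$.

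Each $H_e$ is then $x_1-x_j=a$ with $a\neq0$. Two of them conflict exactly when they share $a$ or $j$. So $\Gamma$ is also the line graph of the bipartite graph with edges $(a,j)$. By Whitney's theorem, after a flip if necessary, rows correspond to the values $a$ and columns to the indices $j$. Thus $H$ is equivalent to a star family.

### Case 2: there are vertex-disjoint arcs $e$ and $f$

By (P2), we may dilate so that both have length $1$.

*All arcs have length $1$.* Let $e=(a\to b)$. Every arc on $\{a,b\}$ is disjoint from $f$, so it has length $1$. The arcs conflicting with $e$ are therefore of three kinds: the arc $b\to a$, other unit arcs with tail $a$, and other unit arcs with head $b$. Arcs of different kinds do not conflict.

By (G1), $e$ is thus one of three unit arcs with a common tail or a common head $o$. Their other ends are distinct. By (P2), any nonunit arc meets all three, so it contains $o$. In the same way it contains a fixed end $o'$ of $f$, and $o'\ne o$.

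So all nonunit arcs join $o$ and $o'$. Such an arc conflicts only with arcs on $\{o,o'\}$, and these form a clique. By (G2) there is at most one nonunit arc. It then has at most two neighbors, $o\to o'$ and $o'\to o$, contradicting (G2). Hence all lengths are $1$.

*Identifying the arcs.* The description by three kinds now applies to every arc. So an edge of $\Gamma$ joining opposite arcs lies in no triangle.

Delete all such edges from $\Gamma$. By (G3), the result is the line graph of a connected graph $Q'$, obtained from $Q$ by splitting none, one or both of $c_3$ and $r_{n-2}$ into two leaves. It is also the line graph of the bipartite graph that joins the tail of each arc to its head.

Apply Whitney's theorem, dilating by $-1$ if necessary. The row vertices of $Q'$ then correspond to distinct tails, and its column vertices to distinct heads. For $j\ge4$, give the head of column $j$ the name $j$.

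- If $c_3$ is not split, name the heads of columns $2$ and $3$ as $2$ and $3$, and name the remaining vertex $1$. There are no loops, so rows $1$ and $2$ have tails $1$ and $2$.
- If $c_3$ is split, name the heads of $H_{12},H_{13},H_{23}$ as $3,2,1$. The last two arcs are opposite, so rows $1$ and $2$ again have tails $1$ and $2$. This is the left twist.

Proceed through $i=3,4,\dots$ as long as $r_i$ is not split. The tail of row $i$ differs from the earlier tails $1,\dots,i-1$ and from its own heads $i+1,\dots,n$. So it is $i$.

If $r_{n-2}$ is split, its two arcs are opposite and have heads $n-1$ and $n$. They are therefore $n\to n-1$ and $n-1\to n$. The only tail left for row $n-1$ is $n-2$. This is the right twist, and (c) follows.

### The dominant chamber

Let $\Omega$ be the chamber in the additional hypothesis. The flip preserves nonnesting sets, so we may take $H$ to be one of the families listed in (c).

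The case $|G|=1$ says that every $H_e$ meets $\Omega$. Opposite arcs cannot meet the same chamber, so the twists are excluded. For the Shi family, $\Omega$ must be dominant.

For a star family put $y_j=x_1-x_j$. Column $n$ contains every $a_i$, so the $a_i$ have the same sign. We may take them positive, and then every $y_j$ with $j\ge2$ is positive on $\Omega$.

The case $|G|=2$ says that $H_{ij}\cap H_{i'j'}$ meets $\Omega$ whenever $i<i'$ and $j<j'$. For such labels, $y_{j'}-y_j$ has the sign of $a_{i'}-a_i$ on $\Omega$. Apply this to the pairs $(1,j),(2,j')$ and $(i,n-1),(i',n)$. The sequences $(y_j)$ and $(a_i)$ are then both increasing or both decreasing.

These are the two listed star families, after reversing the coordinates $2,\dots,n$ in the decreasing case. They satisfy (1) and (3) by Proposition 3, and (2) by Section 6. $\square$

### Two sharpness remarks

**Theorem A cannot allow deletions in all layers.** For $m\ge2$ and $n\ge4$, the extended Shi hyperplanes $x_1-x_2=1$ and $x_3-x_4=2$ have $\rho>n!/6$. Two distinct hyperplanes of the form $x_1-x_j=a$ with $a\neq0$ have $\rho\in\{0,n!/6\}$. So no family of hyperplanes of that form matches the extended Shi arrangement under all deletions of nonlinear hyperplanes.

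**The dominant refinement in Theorem C cannot hold for all $G$.** Let $n\ge5$ and $G=\{(i,i+1)\}$. The dominant Shi region with a ceiling has $n-1$ degrees of freedom for every $i$. In the two monotone star families it has $n-i$ and $i$ degrees of freedom, respectively. By Theorem D, only families equivalent to Shi itself satisfy (1) and the dominant refinement for every $G$.
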